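\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ac}{\mathrm{ac}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[The transcendental Morse inequality by iteration]{A short proof of the transcendental Morse inequality by iterating Yau's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of Tosatti's theorem that
$\vol([\alpha]-[\beta])\geq\int_X\alpha^n-n\int_X\alpha^{n-1}\wedge\beta$
for nef classes on a compact K\"ahler manifold. We solve
$\alpha_{k+1}^n=n\alpha_k^{n-1}\wedge\beta+\mu$ recursively and average the solutions. Besides Yau's theorem, the proof uses only weak compactness of positive currents and elementary inequalities. It needs no Hahn--Banach separation, Gauduchon metrics, mass concentration or regularization.
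\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq1$. A class in $H^{1,1}(X,\mathbb R)$ is \emph{nef} if adding $\varepsilon[\omega]$ to it gives a K\"ahler class for every $\varepsilon>0$. A positive $(1,1)$-current $R$ has measure coefficients. The densities of their absolutely continuous parts define a $(1,1)$-form $R_\ac$, which is semipositive almost everywhere. Following Boucksom \cite{Bou}, the \emph{volume} of a class $[\theta]\in H^{1,1}(X,\mathbb R)$ is
\[
\vol([\theta])=\sup\Big\{\int_X R_\ac^n\ :\ R\in[\theta]\text{ a closed positive current}\Big\},
\]
and is $0$ if there is no such current. The following inequality was conjectured by Boucksom, Demailly, P\u{a}un and Peternell \cite[Conjecture 10.1(ii)]{BDPP}.

\begin{theorem}[Tosatti \cite{Tos}]\label{morse}
If $[\alpha],[\beta]\in H^{1,1}(X,\mathbb R)$ are nef, then
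\begin{equation}\label{ineq}
\vol([\alpha]-[\beta])\geq\int_X\alpha^n-n\int_X\alpha^{n-1}\wedge\beta .
\end{equation}
\end{theorem}

\subsection*{Previous results}
For line bundles on projective manifolds, \eqref{ineq} is a classical result of Siu, Trapani and others; see \cite[Theorem 2.2.15]{Laz}. Witt Nystr\"om \cite{WN} proved it for all nef classes on projective manifolds. On K\"ahler manifolds, Popovici \cite{Pop} showed that the left side is positive whenever the right side is. He built on work of Chiose \cite{Chi} and Xiao \cite{Xia} and on Lamari's duality lemma \cite{Lam}.

Tosatti proved the general case in 2026. His proof has four parts:
\begin{enumerate}
\item[(a)] the construction and regularization of a closed positive current in $[\beta]$ supported on a Lebesgue nullset;
\item[(b)] for each Gauduchon metric, a degenerating family of Monge--Amp\`ere equations, solved by Yau's theorem, and a mass concentration estimate for the solutions;
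\item[(c)] an analysis of the singular and absolutely continuous parts of a weak limit, using Boucksom's semicontinuity theorem \cite[Proposition 2.1]{Bou};
\item[(d)] a nonlinear version of Lamari's Hahn--Banach argument, which turns the estimates for all Gauduchon metrics into one current in $[\alpha]-[\beta]$.
\end{enumerate}
To my knowledge this is the simplest proof so far. Liu, Ma, Marinescu and Qin \cite{LMMQ} have since proved a stronger inequality in many cases, including projective manifolds and $n\leq3$, and in general under a nonvanishing hypothesis. Their argument uses heat kernel asymptotics and rationally connected quotients, as well as (d).

\subsection*{What is new}
We replace (a)--(d) by the following direct construction.

\begin{theorem}\label{iter}
Let $\alpha,\beta$ be K\"ahler forms and $\mu$ a smooth positive volume form on $X$ such that
\begin{equation}\label{mass}
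\int_X\mu=\int_X\alpha^n-n\int_X\alpha^{n-1}\wedge\beta .
\end{equation}
Then there are K\"ahler forms $\alpha_0=\alpha,\alpha_1,\alpha_2,\dots$ in $[\alpha]$ with
\begin{equation}\label{rec}
\alpha_{k+1}^n=n\,\alpha_k^{n-1}\wedge\beta+\mu .
\end{equation}
The forms $R_N=\frac1N(\alpha_1+\dots+\alpha_N)-\beta$ have a weakly convergent subsequence. The limit $R$ of any such subsequence is a closed positive current in $[\alpha]-[\beta]$, and $R_\ac^n\geq\mu$ almost everywhere.
\end{theorem}

\begin{proof}[Theorem \ref{iter} implies Theorem \ref{morse}]
Adding $\varepsilon[\omega]$ to both classes leaves the left side of \eqref{ineq} unchanged, and the right side is continuous in $\varepsilon$. So we may assume that $\alpha$ and $\beta$ are K\"ahler forms. We may also assume that the right side is positive, since otherwise there is nothing to prove. Then a positive constant multiple $\mu$ of $\omega^n$ satisfies \eqref{mass}, and
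\[
\vol([\alpha]-[\beta])\geq\int_XR_\ac^n\geq\int_X\mu .\qedhere
\]
\end{proof}

The idea behind Theorem \ref{iter} is as follows. A fixed point $\gamma$ of \eqref{rec} would satisfy $\gamma>\beta$ and $(\gamma-\beta)^n\geq\mu$, by linear algebra. We cannot expect a fixed point, since it would force $[\alpha]-[\beta]$ to be a K\"ahler class. But each $\alpha_k$ satisfies the same two inequalities with $\beta$ and $\mu$ multiplied by the function $\alpha_k^n/\alpha_{k+1}^n$. The logarithms of these functions telescope, so the error disappears on averaging.

\section{Standard facts}

We use two results from the literature. Both are also used in \cite{Tos}.

\smallskip
\noindent\textbf{Yau's theorem} \cite{Yau}. \emph{If $\alpha$ is a K\"ahler form and $\nu$ is a smooth positive volume form with $\int_X\nu=\int_X\alpha^n$, then there is a K\"ahler form $\gamma\in[\alpha]$ with $\gamma^n=\nu$.}

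\smallskip
\noindent\textbf{Weak compactness} \cite[Chapter III, \S1]{DemB}. \emph{A sequence of K\"ahler forms in a fixed class has a subsequence converging weakly to a closed positive current in that class.} (The masses $\int_X\gamma\wedge\omega^{n-1}$ of these forms $\gamma$ are all equal. Closedness and the class pass to weak limits.)

\smallskip
We also use the arithmetic--geometric mean inequality in matrix form. Let $\mathcal H$ be a countable dense subset of the set of positive definite Hermitian $n\times n$ matrices of determinant $1$, and put $L_H(A)=\frac1n\tr(HA)$. Then
\begin{equation}\label{amgm}
(\det A)^{1/n}=\inf_{H\in\mathcal H}L_H(A)\qquad\text{for every Hermitian matrix }A\geq0 .
\end{equation}
Indeed, ``$\leq$'' is the arithmetic--geometric mean inequality for the eigenvalues of $H^{1/2}AH^{1/2}$. For ``$\geq$'', let $H$ tend to $(\det A)^{1/n}A^{-1}$ if $A>0$. If $A$ is singular, use $L_H(A)\leq L_H(A+\varepsilon I)$ and let $\varepsilon\to0$.

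\section{Proof of Theorem \ref{iter}}

If $\alpha_k\in[\alpha]$ is a K\"ahler form, the right side of \eqref{rec} is a smooth positive volume form. Its integral is $\int_X\alpha^n$ by \eqref{mass}, so Yau's theorem gives $\alpha_{k+1}$. The forms $R_N+\beta$ are K\"ahler forms in $[\alpha]$, so $(R_N)$ has a weakly convergent subsequence. Fix one. Its limit $R$ is a closed real $(1,1)$-current in $[\alpha]-[\beta]$. We must show that $R\geq0$ and $R_\ac^n\geq\mu$.

\subsection*{Step 1: a pointwise inequality}
Let $s_k=\alpha_k^n/\alpha_{k+1}^n$, a smooth positive function. Multiplying \eqref{rec} by $s_k$ gives
\[
\alpha_k^n-n\,\alpha_k^{n-1}\wedge(s_k\beta)=s_k\mu .
\]
At a given point, let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of $s_k\beta$ with respect to $\alpha_k$. The last equation says that $1-\sum\lambda_j=s_k\mu/\alpha_k^n>0$. Hence every $\lambda_j$ lies in $(0,1)$, and therefore $\prod(1-\lambda_j)\geq1-\sum\lambda_j$. In other words,
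\begin{equation}\label{point}
\alpha_k-s_k\beta>0\qquad\text{and}\qquad(\alpha_k-s_k\beta)^n\geq s_k\mu .
\end{equation}

\subsection*{Step 2: the errors telescope}
Let $f_k=\alpha_k^n/\mu$, so that $s_k=f_k/f_{k+1}$, and put
\[
e_N=\frac1N\sum_{k=1}^N\log s_k=\frac{\log f_1-\log f_{N+1}}{N}.
\]
For $k\geq1$ we have $f_k\geq1$ by \eqref{rec}, so $0\leq\log f_k\leq f_k$. Since $\int_Xf_k\,\mu=\int_X\alpha^n$, we get
\begin{equation}\label{small}
\int_X|e_N|\,\mu\leq\frac2N\int_X\alpha^n\longrightarrow0 .
\end{equation}

\subsection*{Step 3: averaging}
By \eqref{point} and the inequality $s\geq1+\log s$, we have $\alpha_k-\beta\geq(\log s_k)\beta$. Averaging over $1\leq k\leq N$ gives $R_N\geq e_N\beta$. Hence $R\geq0$ by \eqref{small}.

The volume bound is proved in the same way. Work in a coordinate chart, and identify a real $(1,1)$-form $\theta=i\sum\theta_{p\bar q}\,dz_p\wedge d\bar z_q$ with the Hermitian matrix $(\theta_{p\bar q})$. Normalize Lebesgue measure $dV$ so that $\theta^n=(\det\theta)\,dV$, and write $\mu=m^n\,dV$ with $m$ smooth and positive. Fix a constant matrix $H\in\mathcal H$. By \eqref{point} and \eqref{amgm},
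\[
L_H(\alpha_k)\geq s_k\,L_H(\beta)+s_k^{1/n}\,m .
\]
Use $s_k\geq1+\log s_k$ and $s_k^{1/n}\geq1+\frac1n\log s_k$, and average over $1\leq k\leq N$:
\[
L_H(R_N)\geq m+e_N\Big(L_H(\beta)+\frac mn\Big).
\]
The left side is linear in $R_N$, and the last term tends to $0$ in $L^1_{\mathrm{loc}}$ by \eqref{small}. In the weak limit we obtain the inequality of measures $L_H(R)\geq m\,dV$. Taking absolutely continuous parts gives $L_H(R_\ac)\geq m$ almost everywhere. As $\mathcal H$ is countable, at almost every point this holds for all $H\in\mathcal H$ at once. At such points \eqref{amgm} gives $\det R_\ac\geq m^n$, that is, $R_\ac^n\geq\mu$. Finitely many charts cover $X$, so the proof is complete.\qed

\section{Sources of the ideas}

Constructing positive currents as weak limits of solutions of Yau's equation goes back to Demailly \cite{Dem} and Demailly--P\u{a}un \cite{DP}. Setting aside a fixed volume form of mass \eqref{mass} on the right side of the equation, in order to bound $R_\ac^n$ from below by it, comes from \cite{Tos}. The inequality $\prod(1-\lambda_j)\geq1-\sum\lambda_j$ is the usual link between Demailly's Morse integrals and the right side of \eqref{ineq}; see the remarks after \cite[Conjecture 10.1]{BDPP}. Using \eqref{amgm} to linearize the Monge--Amp\`ere operator is Gaveau's device \cite{Gav}. Here it takes the place of Boucksom's semicontinuity theorem.

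The fixed-point equation of \eqref{rec} is the $J$-equation of Donaldson and X.~X.~Chen with an added volume term, as studied by G.~Chen \cite{Che}. We use no result about this equation. Iterated Monge--Amp\`ere equations are familiar from the Ricci iteration \cite{Rub,Kel}, and averaging an orbit to remove a telescoping error is the Krylov--Bogolyubov argument of ergodic theory. What appears to be new is the use of the recursion \eqref{rec}, and the observation that its averages produce the required current whether or not the recursion converges.

\end{document}
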